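\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{Low density codes achieve the rate-distortion bound\\ in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We construct compound low-density codes for the binary symmetric source whose rate is within $n^{-1/2+o(1)}$ of the rate-distortion bound at blocklength $n$. Their graphs have $O(n)$ nodes, each of degree at most three. Every source word has a codeword within the target distortion, and an encoder finds one in expected time $O(n)$ on a word RAM. All constants are independent of the distortion and of the gap. The best earlier codes with an efficient encoder and a polynomially small gap have graph size and running time $O(n\log\log n)$. We obtain the same gap and running time for every discrete memoryless source, and in that generality the exponent $1/2$ is optimal.

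\section{Introduction}

A lossy source code should have a rate close to the Shannon limit, a sparse graphical description, and a fast encoder. Martinian and Wainwright~\cite{MW} met the first two requirements for the binary symmetric source (BSS) by joining a low-density generator matrix (LDGM) code to a low-density parity check (LDPC) code. For each distortion $D$ and gap $\Delta>0$, they showed that some finite degrees, depending on $D$ and $\Delta$, achieve rate $R(D)+\Delta$ with probability $1-e^{-cn}$. Their later work~\cite{WM} reaches any given point of the rate-distortion curve with degrees chosen for that point. Both results assume optimal encoding, for which no efficient algorithm is given. The lower layer is essential, since LDGM codes of bounded degree stay away from the bound~\cite{DWR,KU08}. In channel coding, related graphs of bounded degree achieve capacity~\cite{HA}. Kasai recently proved this for prescribed small degrees at the rates $3/\ell$, under both optimal and iterative decoding~\cite{Kasai1,Kasai2}. Codes with linear-size circuits and the pairwise independence of random linear codes are also known~\cite{IKOS,DI}, but they come with no fast way to find a nearby codeword.

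Efficient encoders have come mainly from polar codes~\cite{Arikan}, which achieve the rate-distortion bound with graph size and running time $O(n\log n)$~\cite{KU10,HY}. Large kernels reduce the gap to $n^{-\rho}$ for any $\rho<1/2$~\cite{FHMV,GRY,WDrandom}, and pruning reduces the complexity to $O(n\log\log n)$~\cite{WDprune}. The closest work to ours is the thesis of Wang~\cite{Wang}, which obtains both improvements at once, for channel coding and for lossy compression, with quasi-polynomially small failure probability. Linear time can be had by repeating a tabulated code of length $O(\log n)$, but the gap is then of order at least $1/\log n$.

This paper makes two contributions. First, we give compound codes for the BSS with linear size, degrees at most three, linear encoding time and gap $n^{-1/2+o(1)}$. Compared with~\cite{MW,WM}, this removes the dependence of the degrees on $D$ and $\Delta$, the assumption of optimal encoding, and the probability of exceeding the distortion. Compared with~\cite{Wang}, it removes the factor $\log\log n$. Second, we extend the running time and the gap to all finite alphabets. We use the framework of pruned polar codes with random kernels from~\cite{WDrandom,WDprune,Wang}. The new step is to begin with one kernel of size $\Theta(\log n)$ that has a linear-size circuit, and to show that an average bit then needs only a constant amount of further work.

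Section~\ref{sec:con} describes the construction. Section~\ref{sec:main} states the results and the lemmas behind them, and Section~\ref{sec:end} lists what remains open. The proofs are in the appendix.

\paragraph{Notation:} Logarithms are binary, $h$ is the binary entropy function, and $|x|$ is Hamming weight. Vectors are columns over $\F$, and $u_{<j}=(u_1,\dots,u_{j-1})$. The letters $c,C$ denote positive constants that may change from line to line, and $\eps_n$ denotes a quantity that is $O(\log\log\log n/\log\log n)$. Time is measured on a RAM with words of $\Theta(\log n)$ bits, where an arithmetic operation, a memory access or a random word costs one step. The description of a code includes tables, which are prepared in advance.

\section{The Compound Construction}\label{sec:con}

As in~\cite{MW}, a compound code has $m$ middle bits, $k$ independent bottom checks $\mathbf H$, and $n$ top checks $\mathbf G$. Its codewords are the vectors $\mathbf Gz$ with $\mathbf Hz=0$. The top rate is $R_t=m/n$, the bottom rate is $R_b=1-k/m$, and the overall rate is $R=R_tR_b$.

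Any XOR circuit with $n$ outputs gives such a code. First insert copy gates, so that each input or gate feeds at most two gates or outputs. This changes the size by a constant factor. Then take a middle bit for each input and each gate, a bottom check for each gate, and a top check of degree one for each output. Every node has degree at most three. The matrix $\mathbf H$ is triangular in the gates, so $m-k$ is the number of inputs. Our task is therefore to find a good code whose circuit has $O(n)$ gates.

\paragraph{Random Kernel Ensemble:} Call a random invertible $\ell\times\ell$ matrix $K$ \emph{mixing} if
\begin{equation}\label{eq:mix}
\Pr[Kv=w]\le 2^{1-\ell}\quad\text{and}\quad \Pr[K^{\mathsf T}v=w]\le2^{1-\ell}\qquad\text{for all $v\ne0$ and all $w$.}
\end{equation}
A uniformly random invertible matrix is mixing, but it is dense. The following lemma is an invertible version of the hash functions of~\cite{IKOS,DI}.

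\begin{lemma}\label{lem:kernel}
For every even $\ell$ there is a mixing matrix $K$ such that $K$ and $K^{-1}$ always have XOR circuits of size $C\ell$. It can be sampled in time $2^{O(\ell)}$.
\end{lemma}

A \emph{pair} $W=(X,Y)$ consists of a random bit $X$ and side information $Y$ with finitely many values. Writing $p=\Pr[X=1\mid Y]$, we define
\[
H(W)=\E\,h(p),\qquad Z(W)=\E\,2\sqrt{p(1-p)},\qquad B(W)=\E\,|1-2p|.
\]
These satisfy $1-B\le H\le Z$ and $Z^2+B^2\le1$. We measure how far $W$ has polarized by
\[
\lambda(W)=-2\log\min\{Z(W),B(W)\}\in[1,\infty].
\]
Given a kernel $K$ and $\ell$ independent copies $(X^\ell,Y^\ell)$ of $W$, the \emph{children} of $W$ are the pairs
\[
W_j=\Bigl((KX^\ell)_j,\ \bigl(Y^\ell,(KX^\ell)_{<j}\bigr)\Bigr),\qquad 1\le j\le \ell .
\]

\paragraph{Random Tree Ensemble:} Fix two pairs $W=(X,Y)$ and $W'=(X,Y')$ with the same bit $X$, where $Y$ and $Y'$ take at most $q$ values. Fix also $\theta=n^{-\alpha}$ with $\alpha\ge2$. For the BSS we will have $W=W'$. Set
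\[
L=2\Bigl\lfloor\frac{\log n}{8\log 2q}\Bigr\rfloor,\qquad \ell_1=L,\qquad \ell_t=t\quad(t\ge2).
\]
In a tree of height $T$, the root holds $L\cdot T!$ bits. A node of depth $t-1<T$ has a kernel of size $\ell_t$. It splits its bits into groups of $\ell_t$, applies the kernel to each group, and passes the $j$th output of every group to its $j$th child. The root kernel comes from Lemma~\ref{lem:kernel}. The other kernels are uniformly random invertible matrices, and all kernels are independent. Starting from $W,W'$ at the root and taking children attaches two pairs $W_v,W'_v$ to each node $v$.

A \emph{labelling} declares some of these pairs \emph{known} and some \emph{free}, subject to three rules:
\begin{itemize}
\item a known pair has $Z\le\theta$;
\item a free pair has $B\le\theta$;
\item every pair with $\min\{Z,B\}\le\theta/2$ receives a label.
\end{itemize}
The slack allows a labelling to be found by simulation. We \emph{prune} the tree by deleting all descendants of every non-root node whose two pairs are both labelled.

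For a general blocklength, write $n=n_0+L\sum_{T\ge1}c_T\,T!$ with $0\le n_0<L$ and $0\le c_T\le T$. We use $c_T$ trees of height $T$, and treat the remaining $n_0$ bits as unlabelled leaves. Reading the leaves of the pruned forest from left to right defines an invertible linear map $U=MX^n$. An index $i$ inherits the labels of its leaf, and it is \emph{exceptional} if it lacks at least one of the two labels.

Let $(X^n,Y^n)$ be i.i.d.\ copies of $W$. The bits held by a node $v$ are then the first components of independent copies of $W_v$. The second components of these copies are jointly equivalent to the side information of that tree together with its leaves to the left of $v$. This follows by induction on depth, because the vector held by a node is in bijection with the leaves below it. Hence
\[
p_i:=\Pr[U_i=1\mid U_{<i},Y^n]
\]
is the posterior of a copy of the pair at the leaf of $i$. We write $H_i=\E\,h(p_i)$, so that $\sum_iH_i=nH(W)$ by the chain rule. The quantities $p_i'$ and $H_i'$ are defined in the same way from $W'$.

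\section{Main Results}\label{sec:main}

We begin with the BSS under Hamming distortion, for which $R(D)=1-h(D)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every $n\ge C$ and every $D\in[0,1/2]$, some compound code of length $n$ has the following properties.
\begin{enumerate}
\item[(a)] Its rate is at most $1-h(D)+n^{-1/2+\eps_n}$, where $\eps_n$ does not depend on $D$.
\item[(b)] It has at most $Cn$ middle bits, and every node has degree at most three. A circuit of $Cn$ XOR gates computes a codeword from its index.
\item[(c)] Every $s\in\F^n$ is within distance $nD$ of a codeword. A randomized encoder finds the index of such a codeword by independent trials, each of which takes time $Cn$ and succeeds with probability at least $1/2$.
\end{enumerate}
A randomized polynomial-time algorithm constructs such a code and its tables with probability at least $1/2$.
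\end{theorem}

Thus a gap $\Delta$ is reached at blocklength $\Delta^{-2-o(1)}$, and the work per source bit does not depend on $\Delta$.

Now take finite source and reconstruction alphabets and a distortion measure $d(s,x)\ge0$, normalized so that $\min_xd(s,x)=0$ for each $s$. Let $R(P,D)$ be the rate-distortion function of the source distribution $P$.

\begin{theorem}\label{thm:general}
Fix $d$ and $\alpha\ge1$. For all large $n$ and all $D\ge0$ there are codes, with tables of polynomial size, as follows.
\begin{enumerate}
\item[(a)] For every $P$, a fixed-length code of rate at most $R(P,D)+n^{-1/2+\eps_n}$ exceeds total distortion $nD$ with probability at most $n^{-\alpha}$ on the i.i.d.\ source $P$. Its encoder and decoder are deterministic and run in time $O(n)$.
\item[(b)] A single variable-length code describes every source word, within total distortion $nD$, by at most $nR(Q,D)+n^{1/2+\eps_n}$ bits, where $Q$ is the type of the word. Its encoder runs in expected time $O(n)$ on every word, and its decoder runs in time $O(n)$.
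\end{enumerate}
All constants depend only on $d$ and $\alpha$.
\end{theorem}

Part (b) is an algorithmic form of the type covering lemma~\cite{Berger}. The exponent $1/2$ in part (a) cannot be improved by codes of any complexity. Indeed, for a Bernoulli($p$) source with $0<D<p<1/2$, an excess-distortion probability of at most $1/4$ already requires rate $R(P,D)+\Omega(n^{-1/2})$~\cite{KV}.

Two further statements put Theorem~\ref{thm:main} in context. The first shows that, if optimal encoding is allowed as in~\cite{MW}, graphs of the same size come within $\log n+O(1)$ bits of the sphere-covering bound. It is a short consequence of known ideas~\cite{DI,Cohen}.

\begin{prop}\label{prop:opt}
Let $V$ be the volume of a Hamming ball of radius $nD$. Some compound code with property (b) of Theorem~\ref{thm:main} has covering radius at most $nD$ and satisfies $nR\le n-\log V+\log n+C$. In particular, $R\le 1-h(D)+O((\log n)/n)$.
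\end{prop}

The theorem of~\cite{MW} has $R_t=1$, whereas our $R_t$ is a larger constant. The second statement, in the spirit of~\cite{DWR,KU08}, shows that with $R_t=1$ no bound on the degrees can serve all distortions.

\begin{prop}\label{prop:lower}
Fix an integer $\gamma\ge1$ and $D\in(0,1/2)$ with $h(D)<1/(4\gamma)$, and let $n$ be large. Suppose a compound code has $m=n$, and all its top and bottom checks have degree at most $\gamma$. If at least half of all words are within distance $nD$ of the code, then
\[
R\ge1-h(D)+\frac{D^{4\gamma}}{16\gamma^2}-\frac1n .
\]
\end{prop}

The rest of this section presents the steps in the proof of the theorems.

\subsection{Polarization by One Kernel}

A mixing kernel polarizes all of its children outside a window of width about $\sqrt\ell$. Estimates of this kind for dense random kernels appear in~\cite{FHMV,GRY,WDrandom}. We need a version that uses only~\eqref{eq:mix} and has absolute constants.

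\begin{lemma}\label{lem:profile}
For every pair $W$ and every mixing kernel of size $\ell$,
\[
\E_K\min\{Z(W_j),B(W_j)\}\le C\exp\bigl(-c\,(j-\ell H(W))^2/\ell\bigr).
\]
\end{lemma}

A typical child therefore has $\lambda$ of order $\ell$. We track this growth through negative powers of $\lambda$.

\begin{lemma}\label{lem:contract}
Let $K$ be mixing of size $\ell\ge2$, and let $J$ be uniform on $\{1,\dots,\ell\}$ and independent of $K$. With absolute constants,
\begin{align}
\E\,\lambda(W_J)^{-1/4}&\le C\ell^{-1/4},\label{eq:quarter}\\
\E\,\lambda(W_J)^{-1/2}&\le\rho(\ell)\,\lambda(W)^{-1/2},\qquad \rho(\ell):=C\ell^{-1/2}(\log\ell)^{3/2}.\label{eq:half}
\end{align}
\end{lemma}

\subsection{Typical Size of the Pruned Forest}

A pair is sure to be labelled once $\lambda\ge\Lambda:=2\log(2/\theta)$, which is of order $\log n$. With kernels of bounded size, $\lambda$ grows by about a constant factor at each level. This is the origin of the factor $\log\log n$ in~\cite{WDprune,Wang}. Our root kernel brings a typical child within a constant factor of $\Lambda$ in a single level. After that, the fraction of bits still being processed falls like a power of $1/t!$, while the work per bit at depth $t$ grows only exponentially.

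To make this precise, define the \emph{load} of the pruned forest as
\[
\sum_{v\ \text{internal}}4^{\operatorname{depth}(v)}\cdot(\text{number of bits held by }v).
\]
In the next two lemmas, the constants depend only on $q$ and $\alpha$.

\begin{lemma}\label{lem:tree}
With probability at least $4/5$ over the kernels, every labelling gives load at most $Cn$ and at most $n^{1/2+\eps_n}$ exceptional indices.
\end{lemma}

The load controls both the size of the graph and the cost of successive cancellation.

\begin{lemma}\label{lem:sc}
Suppose the load is $O(n)$. Then $M$ and $M^{-1}$ have XOR circuits of size $O(n)$. Moreover, there is a procedure that reads $y^n$ and then, for $i=1,\dots,n$, outputs an $O(\log n)$-bit number $\tilde p_i\in[0,1]$ and reads a bit $u_i$. It takes total time $O(n)$ on every input. When its input is $(Y^n,U)$, it satisfies $\E|\tilde p_i-p_i|\le\theta$ for all $i$. The same holds for $W'$, with outputs $\tilde p_i'$.
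\end{lemma}

\subsection{Covering Every Source Word}

These lemmas give an encoder that succeeds on most source words. To handle all words, we add $\log n+O(1)$ random generators and use them as a dither. The proof adapts the squaring argument for covering codes~\cite{Cohen}, with an exponential potential as in~\cite{GHSZ}. The generators are dense, but together they cost only $O(n)$ gates.

\begin{lemma}\label{lem:dither}
Let $f:\F^n\to[0,1]$ have mean at most $1/200$. Let $r=\lceil\log n\rceil+1$, and let $\Gamma$ be a uniformly random $n\times r$ matrix. With probability at least $9/10$,
\[
2^{-r}\sum_{a\in\F^r}f(s+\Gamma a)\le\frac12\qquad\text{for all }s\in\F^n.
\]
Every such matrix has an XOR circuit of size $5n$.
\end{lemma}

\section{Concluding Remarks}\label{sec:end}

We have shown that a polynomially small gap to the rate-distortion bound is compatible with bounded degrees, a graph of linear size and an encoder that runs in linear time. The constants are large, and we make no claim about practical blocklengths.

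Two questions remain. For the BSS, the smallest possible gap at a fixed $D\in(0,1/2)$ has order $(\log n)/n$. We attain it only with optimal encoding, and we do not know whether an efficient encoder can go below $n^{-1/2+o(1)}$. Also, the graph size and the decoding circuit in Theorem~\ref{thm:main} do not depend on a model of computation, but the encoder uses tables and $O(\log n)$-bit arithmetic. We do not know whether it can be implemented with $O(n)$ Boolean gates.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Let $\ell=2a$. We use Spielman's theorem~\cite{Spielman}: for an absolute $\delta>0$, one can construct in polynomial time a linear map $E:\F^a\to\F^b$, with $b=O(a)$ and an XOR circuit of size $O(a)$, such that $|Ex|\ge\delta b$ for all $x\neq0$. Reversing the wires gives a circuit of size $O(a)$ for $E^{\mathsf T}$.

Choose a set of positions in a $b\times b$ array that meets every rectangle $I\times I'$ with $|I|,|I'|\ge\delta b$. There are at most $4^b$ such rectangles. By averaging, some position meets a $\delta^2$ fraction of those not yet met. A greedy choice therefore needs $O(b)$ positions and time $2^{O(b)}$. Let $\Xi$ have independent fair bits in these positions and zeros elsewhere, and put $A=E^{\mathsf T}\Xi E$. This matrix has a circuit of size $O(a)$. For $x,y\ne0$, the bit $y^{\mathsf T}Ax=(Ey)^{\mathsf T}\Xi(Ex)$ is fair. Hence $Ax$ and $A^{\mathsf T}x$ are both uniform whenever $x\ne0$.

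Let $K$ act on $(x_1,x_2)\in\F^a\times\F^a$ by four steps that alternate between $x_1\leftarrow x_1+Ax_2$ and $x_2\leftarrow x_2+Ax_1$, with an independent copy of $A$ in each step. Each step is its own inverse, so $K$ and $K^{-1}$ have circuits of size $O(\ell)$. Each step is also an independent random bijection, so it cannot increase the largest point mass of a measure.

Suppose first that $x_2\neq0$. The first step makes $x_1$ uniform. After the second step, the law is the sum of a measure with point masses at most $2^{-\ell}$ and an atom of mass $2^{-a}$ at $(0,x_2)$. The third step spreads this atom evenly over $2^a$ points. All point masses are then at most $2^{1-\ell}$. If instead $x_2=0$ and $x_1\ne0$, the first step does nothing, and the same argument applies to the last three steps. Finally, $K^{\mathsf T}$ also consists of four alternating steps, with $A^{\mathsf T}$ in place of $A$.
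\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
Put $H=H(W)$, $s=|j-\ell H|\le\ell$ and $\tau=(j+\ell H)/2$. Let $f_y(x)=\Pr[X^\ell=x\mid Y^\ell=y]$ and $I=-\log f_{Y^\ell}(X^\ell)$. The variable $I$ is a sum of $\ell$ i.i.d.\ nonnegative terms $\iota$ of mean $H$. Since $X$ is binary, $\E\,2^{\iota/2}=\E(\sqrt p+\sqrt{1-p})\le\sqrt2$. Bernstein's inequality therefore gives
\begin{equation}\label{eq:bern}
\Pr[|I-\ell H|\ge s/2]\le2e^{-cs^2/\ell}
\end{equation}
with an absolute constant $c$.

Suppose $j\ge\ell H$. At most $2^\tau$ words $x$ have $f_{Y^\ell}(x)\ge2^{-\tau}$. Guess $X^\ell$ to be any such word that agrees with $(KX^\ell)_{<j}$. By~\eqref{eq:mix}, a given wrong word agrees with probability at most $2^{2-j}$. The error probability, averaged over $K$, is thus at most $\Pr[I>\tau]+4\cdot2^{-s/2}$. Any pair satisfies $Z\le2(\E\min\{p,1-p\})^{1/2}$, and $\E\min\{p,1-p\}$ is the least error probability in guessing its bit. The claim follows from~\eqref{eq:bern} and Jensen's inequality.

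Suppose $j<\ell H$. For $f:\F^\ell\to\mathbb R$, let $\hat f(v)=\sum_xf(x)(-1)^{v\cdot x}$. For $u\in\F^{j-1}$, define
\begin{equation}\label{eq:fourier}
\partial f(u):=\sum_{x:\,(Kx)_{<j}=u}(-1)^{(Kx)_j}f(x)
=2^{1-j}\sum_{a\in\F^{j-1}}(-1)^{a\cdot u}\,\hat f\bigl(K^{\mathsf T}(a,1,0)\bigr),
\end{equation}
where $(a,1,0)$ ends in $\ell-j$ zeros. Then $B(W_j)=\E\|\partial f_{Y^\ell}\|_1$. The Cauchy--Schwarz inequality, Parseval's identity and~\eqref{eq:mix} give
\begin{equation}\label{eq:hash}
\E_K\|\partial f\|_1^2\le\sum_a\E_K\,\hat f\bigl(K^{\mathsf T}(a,1,0)\bigr)^2\le2^{j-\ell}\sum_v\hat f(v)^2=2^j\sum_xf(x)^2 .
\end{equation}
Split $f_y=f'_y+f''_y$, where $f_y'$ keeps the values that are at most $2^{-\tau}$. For $f'_y$, the right side of~\eqref{eq:hash} is at most $2^{j-\tau}=2^{-s/2}$. Also $\E\|\partial f''_{Y^\ell}\|_1\le\Pr[I<\tau]$. Hence $\E_KB(W_j)\le2^{-s/4}+\Pr[I<\tau]$, and~\eqref{eq:bern} finishes the proof.
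\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
Let $s=|j-\ell H(W)|$. By Lemma~\ref{lem:profile} and Markov's inequality, $\lambda(W_j)\ge cs^2/\ell$ except with probability $Ce^{-cs^2/\ell}$. Since $\lambda\ge1$ always, for $\beta\in\{1/4,1/2\}$ we get
\[
\E_K\,\lambda(W_j)^{-\beta}\le C\min\{1,(\ell/s^2)^\beta\}.
\]
Each interval $[i,i+1)$ contains $s$ for at most two values of $j$. Averaging over $j$ gives~\eqref{eq:quarter} when $\beta=1/4$, and the bound $C\ell^{-1/2}\log\ell$ when $\beta=1/2$. The latter proves~\eqref{eq:half} if $\lambda(W)\le4\log2\ell$.

Assume now that $\lambda(W)>4\log2\ell$, so that $z:=\min\{Z(W),B(W)\}\le(2\ell)^{-2}$. We use the coset bounds
\begin{equation}\label{eq:coset}
Z(W_j)\le\sum_{v\in V_j}Z(W)^{|v|},\qquad B(W_j)\le\sum_{v\in V_j^*}B(W)^{|v|},
\end{equation}
where $V_j=\{K^{-1}(0,1,a):a\in\F^{\ell-j}\}$ and $V^*_j=\{K^{\mathsf T}(a,1,0):a\in\F^{j-1}\}$. Such bounds are standard~\cite{KSU,WDrandom}, and we recall the proof. Let $P$ be the joint law of $(X^\ell,Y^\ell)$. Subadditivity of the square root gives
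\[
Z(W_j)\le\sum_{v\in V_j}\sum_{x,y}\sqrt{P(x,y)P(x+v,y)},
\]
and the inner sum factors as $Z(W)^{|v|}$. The second bound follows from~\eqref{eq:fourier}, because $\E|\hat f_{Y^\ell}(v)|=B(W)^{|v|}$.

Use whichever bound in~\eqref{eq:coset} involves $z$, and let $w_j\ge1$ be the least weight in the corresponding set. The sum is at most
\[
\sum_{w\ge w_j}(\ell z)^w\le(2\ell z)^{w_j}\le z^{w_j/2},
\]
so $\lambda(W_j)\ge w_j\lambda(W)/2$. By~\eqref{eq:mix}, a fixed $v\ne0$ lies in $V_j$ with probability at most $2^{1-j}$, and the same bound holds for $V^*_{\ell+1-j}$. At most $2\ell^w$ nonzero vectors have weight at most $w$. In either case, for integers $w\ge1$,
\[
\Pr[w_J\le w]\le\frac1\ell\sum_{j\ge1}\min\{1,\ell^w2^{2-j}\}\le\frac{w\log\ell+4}{\ell}\le\kappa w,\qquad\kappa:=\frac{5\log\ell}{\ell}.
\]
Therefore $\E\,w_J^{-1/2}\le\int_0^1\min\{1,\kappa t^{-2}\}\,dt\le2\sqrt\kappa$, which proves~\eqref{eq:half}.
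\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
Consider one tree of height $T$, holding $N=L\cdot T!$ bits, before it is pruned. Follow a uniformly random path from the root, and let $\lambda_t$ be the value of $\lambda(W_v)$ at depth $t$. The kernel at $v$ is independent of $W_v$. Put $r_t=\prod_{i=2}^t\rho(i)$. Iterating~\eqref{eq:half} gives
\[
\E[\lambda_t^{-1/2}\mid\lambda_1]\le r_t\lambda_1^{-1/2}\le r_t .
\]
By Jensen's inequality and~\eqref{eq:quarter}, we also have $\E\,\lambda_t^{-1/4}\le r_t^{1/2}\,\E\,\lambda_1^{-1/4}\le Cr_t^{1/2}L^{-1/4}$. The same estimates hold for $W'$.

Let $\pi_t$ be the fraction of nodes at depth $t\ge1$ at which $\lambda(W_v)<\Lambda$ or $\lambda(W'_v)<\Lambda$. Since $\Lambda/L=O(1)$, Markov's inequality gives the two bounds
\begin{equation}\label{eq:pi}
\E\,\pi_t\le C(\Lambda/L)^{1/4}r_t^{1/2}\le Cr_t^{1/2},\qquad \E\,\pi_t\le2\Lambda^{1/2}r_t .
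\end{equation}
Every node that lacks a label is counted by $\pi_t$, and all nodes of depth $t$ hold equally many bits. So for every labelling, the pruned tree has load at most $N(1+\sum_{t\ge1}4^t\pi_t)$ and at most $N\pi_T$ exceptional indices.

Because $\rho(t)\to0$, the series $\sum_t4^tr_t^{1/2}$ converges. The first bound in~\eqref{eq:pi} thus shows that the load bound has mean $O(N)$. The second gives
\[
\E\,N\pi_T\le2L\Lambda^{1/2}\sqrt{T!}\,(C\log 2T)^{3T/2}\le n^{1/2+\eps_n},
\]
since $T!\le n$ implies $T=O(\log n/\log\log n)$. There are $O(\log^2n)$ trees and fewer than $L$ leftover bits. Summing over the trees and applying Markov's inequality twice completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sc}]
A root kernel or its inverse costs $O(1)$ gates per bit. At depth $t\ge1$ the cost is $O(t)$ gates per bit. Summing over internal nodes gives circuits of size $O(n)$.

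Let $\eta$ be the largest power of two that is at most $\theta/n^3$. All probabilities are rounded to multiples of $\eta$. A node receives approximate posteriors for its bits, and eventually returns their values. The root starts from the rounded values of $\Pr[X=1\mid Y=y]$. A leaf outputs the posteriors it received, reads the corresponding bits $u_i$, and returns them.

An internal node visits its children in order. For each group, let $\tilde Q$ be the law of $Kx$ when the bits of $x$ are independent with the received probabilities. The $j$th child is sent the rounded value of $\tilde Q(u_j=1\mid u_{<j})$, or $1/2$ if this is undefined. Here $u_{<j}$ consists of the values returned for that group by the earlier children. After its last child returns, the node applies $K^{-1}$ to each group and returns the result.

At depth $t\ge1$, direct summation computes each message in $2^t\,t^{O(1)}=O(4^t)$ word operations. At the root, a message depends only on the $L$ symbols of side information in the group and on the prefix $u_{<j}$. There are at most $(2q)^L\le n^{1/4}$ possibilities, so the messages are stored in a table, whose address is updated in $O(1)$ steps per bit. The total time is therefore $O(n+\text{load})$.

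It remains to bound the rounding error. Given the side information of a group, let $Q$ be the true law of $Kx$. For a prefix $u\in\F^{j-1}$, put $\xi=Q(1\mid u)$ and $\tilde\xi=\tilde Q(1\mid u)$. Then
\[
Q(u)(\xi-\tilde\xi)=(1-\tilde\xi)\,(Q-\tilde Q)(u,1)-\tilde\xi\,(Q-\tilde Q)(u,0),
\]
and this also holds when $\tilde Q(u)=0$. Summing absolute values over $u$ bounds the conditional mean of $|\xi-\tilde\xi|$ by $\|Q-\tilde Q\|_1$. Both laws are images of product measures, so this distance is at most twice the sum of the errors in the received probabilities. Let $e_t$ be the largest mean error of a posterior received at depth $t$. We have $e_0\le\eta$ and $e_t\le2\ell_te_{t-1}+\eta$. Hence $e_t\le\eta(\ell_1\cdots\ell_t)^3\le\eta n^3\le\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dither}]
Let $\Gamma_i$ consist of the first $i$ columns of $\Gamma$, and define
\[
\Phi_i=2^{-n}\sum_s\exp\Bigl(\sum_{a\in\F^i}f(s+\Gamma_ia)\Bigr)\ge1 .
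\]
Since $e^x\le1+2x$ on $[0,1]$, we have $\Phi_0\le1+1/100$. If $s$ and the next column $g$ are independent and uniform, so are $s$ and $s+g$. Thus $\E[\Phi_{i+1}\mid\Gamma_i]=\Phi_i^2$, and Jensen's inequality gives $\E\ln\Phi_r\le2^r/100$. By Markov's inequality, $\ln\Phi_r\le2^r/10$ with probability at least $9/10$. In that case, every $s$ satisfies
\[
\sum_af(s+\Gamma a)\le n\ln2+2^r/10\le2^{r-1},
\]
because $2^r\ge2n$. For the circuit, compute all $2^r\le4n$ linear forms in $a$, using one gate for each. Every coordinate of $\Gamma a$ is one of these forms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
We may assume that $n$ is even. Otherwise we send one bit uncoded and cover the others with the same radius, which at most halves $V$. Take $K$ of size $n$ from Lemma~\ref{lem:kernel}, and put $j=\max\{0,\lfloor\log V\rfloor-17\}$. Let $e$ be uniform on the ball of radius $nD$ about zero, and let $g$ be its mass function.

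Suppose $j\ge1$. As in~\eqref{eq:hash}, the squared $\ell^1$ distance from the law of $(Ke)_{\le j}$ to the uniform law is at most $\sum_{a\ne0}\hat g(K^{\mathsf T}(a,0))^2$. The mean of this sum is at most $2^{j+1}/V\le2^{-16}$. So for some $K$, all but a fraction $2^{-8}$ of the words are within distance $nD$ of $\mathcal C_0=\{x:(Kx)_{\le j}=0\}$. This is trivially true when $j=0$.

Apply Lemma~\ref{lem:dither} to the indicator of the uncovered words. The code $\mathcal C_0+\operatorname{im}\Gamma$ has covering radius at most $nD$. It is generated by a circuit with $n-j+r$ inputs and $O(n)$ gates. Finally, $\log V\ge nh(D)-O(\log n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Counting balls gives $k\le nh(D)+1\le n/(4\gamma)$. Hence at least $3n/4$ middle bits lie in no bottom check, and their columns of $\mathbf G$ are codewords. The matrix $\mathbf G$ has at most $\gamma n$ ones, so at least $n/2$ of these columns have weight at most $4\gamma$. If $n/4$ of them are zero, the code has at most $2^{nR-n/4}$ words, and counting balls proves the claim.

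Otherwise, at least $n/4$ of these columns are nonzero. Each meets the supports of at most $4\gamma^2$ columns, including itself. A greedy choice gives at least $n/(16\gamma^2)$ of them with disjoint supports. The difference between a word and a nearest codeword cannot contain any of these supports. Every vector of weight at most $nD$ has probability at least $2^{-nh(D)}$ under the i.i.d.\ Bernoulli($D$) law. So the number of possible differences of weight at most $nD$ is at most
\[
2^{nh(D)}(1-D^{4\gamma})^{n/(16\gamma^2)} .
\]
This number times $2^{nR}$ must be at least $2^{n-1}$. The claim follows from $1-x\le2^{-x}$.
\end{proof}

The proofs of the theorems use the following coupling fact, as in~\cite{KU10}. Suppose two processes draw bits one at a time, with conditional probabilities $p_i$ and $\hat p_i$ that depend on the past. Their laws are then within total variation distance
\begin{equation}\label{eq:couple}
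\sum_i\E|p_i-\hat p_i|,
\end{equation}
where the expectation is under the first process. To see this, drive both processes with the same uniform variables and consider the first disagreement.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D'$ be the largest multiple of $1/n$ that is at most $\max\{0,D-10/\sqrt n\}$. Then $h(D)-h(D')\le h(11/\sqrt n)$. Let $X$ be Bernoulli($D'$). By Chebyshev's inequality, $\Pr[|X^n|>nD]\le1/400$.

Take $Y=Y'$ constant and $\theta=n^{-2}$. Choose kernels as in Lemma~\ref{lem:tree}, with the same labels for $W$ and $W'$. All constants are then absolute. Let $F$ be the set of free indices. A known index has $H_i\le\theta$, so
\begin{equation}\label{eq:frozen}
nh(D')=\sum_iH_i\le|F|+n\theta+n^{1/2+\eps_n}.
\end{equation}
Put $\mathcal C_0=\{x:(Mx)_F=0\}$.

The \emph{basic encoder} takes a word $s$ and runs the procedure of Lemma~\ref{lem:sc}. It sets $u_i=(Ms)_i$ for $i\in F$, and draws $u_i$ from Bernoulli($\tilde p_i$) for $i\notin F$. It then forms $e=M^{-1}u$ and $x=s+e$. We have $x\in\mathcal C_0$, and the index of $x$ is the restriction of $Ms+u$ to the complement of $F$. The encoder succeeds if $|e|\le nD$. All of this takes time $O(n)$.

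If $s$ is uniform, then $(Ms)_F$ consists of independent fair bits. For $i\in F$ we have $\E|p_i-1/2|\le\theta/2$, and for the other indices $\E|p_i-\tilde p_i|\le\theta$. By~\eqref{eq:couple}, the law of $e$ is within $n\theta$ of the law of $X^n$. So the failure probability $f(s)$ of the basic encoder has mean at most $1/400+1/n\le1/200$.

Choose $\Gamma$ for this $f$ by Lemma~\ref{lem:dither}. The final code is $\mathcal C_0+\operatorname{im}\Gamma$, indexed by $n-|F|+r$ bits. Part (a) follows from~\eqref{eq:frozen}. The circuits for $M^{-1}$ and $\Gamma$ have size $O(n)$, so Section~\ref{sec:con} gives part (b).

For part (c), one trial draws a uniform $a\in\F^r$ and runs the basic encoder on $s+\Gamma a$. For every $s$, the trial succeeds with probability at least $1/2$. On success, the codeword $x+\Gamma a$ is within distance $nD$ of $s$.

It remains to construct the code. The kernels and root tables take polynomial time, since $L=O(\log n)$. To find a labelling, draw $X^n$ and run the procedure of Lemma~\ref{lem:sc} on the unpruned forest, using the true bits and exact rational arithmetic. Each posterior is a ratio of integers with $O(n\log n)$ bits, and $4^T\le n$ for large $n$, so a run takes polynomial time. Repeat this $O(\theta^{-2}\log n)$ times. By Hoeffding's inequality, with probability at least $9/10$ the empirical means estimate all $Z(W_v)$ and $B(W_v)$ to within $\theta/4$. Labelling a pair when the corresponding estimate is at most $3\theta/4$ then obeys the three rules. Finally, draw $\Gamma$. The whole construction fails with probability at most $1/5+1/10+1/10<1/2$.
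\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) We follow the scheme of Honda and Yamamoto~\cite{HY}, one binary digit at a time. By repeating letters, identify the reconstruction alphabet with $\F^b$. Let $(S,X)$ attain $R(P,D)$, and write $X=(X_1,\dots,X_b)$. For each digit $t$, build a forest as in Lemma~\ref{lem:tree}, with $\theta=n^{-\alpha-2}$, for the pairs
\[
W=\bigl(X_t,(S,X_{<t})\bigr),\qquad W'=(X_t,X_{<t}).
\]
Call an index \emph{silent} if its two pairs are both known or both free. A silent index satisfies $\E|p_i-p_i'|\le\theta$. In the free case, both posteriors are within $\theta/2$ of $1/2$ in mean. In the known case, both are within $\theta/2$ of $U_i$ in mean, because $2p(1-p)\le\sqrt{p(1-p)}$.

Conditioning reduces entropy, so $H_i\le H'_i$ for every $i$. An index that is neither silent nor exceptional is therefore known for $W$ and free for $W'$, and has $H_i'-H_i\ge1-2\theta$. We also have $\sum_i(H_i'-H_i)=nI(X_t;S\mid X_{<t})$. Summing over the digits, the number of indices that are not silent is at most
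\[
\frac{nI(X;S)}{1-2\theta}+b\,n^{1/2+\eps_n}\le nR(P,D)+n^{1/2+\eps_n}.
\]

The encoder treats the digits in order, running the procedure of Lemma~\ref{lem:sc} for both pairs. It sets $u_i=1$ exactly when a random threshold $\omega_i$ is below $\tilde p'_i$ (for a silent index) or below $\tilde p_i$ (otherwise). The thresholds are independent and uniform on the multiples of $\eta$ in $[0,1)$, and they are part of the code. Only the bits that are not silent are transmitted. The decoder recovers the silent bits, since $\tilde p'_i$ depends only on earlier bits and earlier digits. It then applies $M^{-1}$.

By~\eqref{eq:couple}, the joint law of the source and the reconstruction is within $2bn\theta$ of $n$ independent copies of $(S,X)$. Let $d_{\max}$ and $d_{\min}$ be the largest and smallest positive values of $d$; the case $d\equiv0$ is trivial. By Hoeffding's inequality, the total distortion exceeds $nD+d_{\max}\sqrt{\alpha n\ln n}$ with probability at most
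\[
n^{-2\alpha}+2bn\theta\le n^{-\alpha}.
\]
The encoder now takes the first $\lceil(d_{\max}/d_{\min})\sqrt{\alpha n\ln n}\,\rceil$ positions that have positive distortion, or all of them if there are fewer. For each one, it sends the position and a letter of zero distortion. This costs $O(\sqrt n\log^{3/2}n)$ bits and removes the excess. By averaging, some fixed choice of thresholds has failure probability at most $n^{-\alpha}$.

(b) Let $\sigma$ be the size of the source alphabet. For each type $Q$, take the code of part (a) with $P=Q$ and $\alpha=\sigma+1$. The type class has probability at least $(n+1)^{-\sigma}$ under $Q$, and its words are equally likely. So for large $n$, the code fails on at most a quarter of the class.

As in Ahlswede's elimination technique~\cite{Ahlswede}, draw $\nu=\lceil8n\ln\sigma\rceil+1$ independent uniform permutations of the coordinates. For a fixed word of type $Q$, the probability that more than half of its permuted versions fail is at most $e^{-\nu/8}<\sigma^{-n}$. Hence some list of permutations works for all words of the class, and we store it.

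The encoder computes the type and tries random permutations from the list until one succeeds. Success depends only on the joint type of the source and the reconstruction, so it can be checked in time $O(n)$ with a table of polynomial size. The expected number of trials is at most two. Sending the type and the number of the permutation costs $O(\log n)$ further bits. There are polynomially many types, so all the tables together have polynomial size.
\end{proof}

\end{document}
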